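\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cir}{\operatorname{circ}}
\newcommand{\capa}{\operatorname{cap}}
\title{Dirac's theorem on long cycles in random subgraphs\\ of graphs with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices and minimum degree at least $k$, and let $G_p$ keep each edge independently with probability $p$. Krivelevich, Lee and Sudakov found a cycle of length $(1-o(1))k$ in $G_p$ when $pk\to\infty$. We show that this length can be doubled, unless a set of fewer than $2k$ vertices is attached to the rest of $G$ only through two vertices and $O(1/p)$ edges. The error term is optimal and vanishes for $p\ge(\log k+\log\log k+\omega(1))/k$. This gives a sharp random version of Dirac's bound $\min\{2k,n\}$. It also shows that for such $p$ and every triangle-free $G$, the graph $G_p$ asymptotically almost surely has a cycle of length at least $2k$. The bipartite case settles a problem of Glebov, Naves and Sudakov.
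\end{abstract}

\section{Introduction}

Dirac \cite{Dirac} proved two bounds on the circumference $\cir(G)$, the length of a longest cycle, of an $n$-vertex graph of minimum degree $k\ge2$. The first is $\cir(G)\ge k+1$. The second and deeper one is that $\cir(G)\ge\min\{2k,n\}$ if $G$ is $2$-connected. In this paper we prove the second bound for random subgraphs.

Let $G_p$ be obtained from a finite graph $G$ by keeping each edge independently with probability $p$. Both $G$ and $p$ depend on a parameter $k\to\infty$, and an event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$. The order of $G$ is not restricted.

Dirac's first bound is well understood in this model. Let $G$ have minimum degree at least $k$. Krivelevich, Lee and Sudakov \cite{KLS} proved that a.a.s.\ $\cir(G_p)\ge(1-o(1))k$ if $pk\to\infty$, and Riordan \cite{Riordan} gave a short proof. Ehard and Joos \cite{EJ} bounded the relative error by $O((pk)^{-1/5})$. Glebov, Naves and Sudakov \cite{GNS} proved that a.a.s.\ $\cir(G_p)\ge k+1$ if
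\begin{equation}\label{eq:thr}
p\ge\frac{\log k+\log\log k+\omega(1)}{k},
\end{equation}
which is the threshold for Hamiltonicity when $G=K_{k+1}$. Recently Christoph, M\"uyesser and Wigderson \cite{CMW} obtained the length $(1-o(1))k$ from average degree $k$.

Less is known about the length $2k$. For bipartite $G$, a \emph{path} of length $(2-o(1))k$ was found in \cite{KLS}. Glebov, Naves and Sudakov \cite[Section 4]{GNS} proposed that \eqref{eq:thr} should then give a cycle of length at least $2k$. This is known for $K_{k,k}$ by a theorem of Frieze \cite{FriezeBip}, and Wang \cite{Wang} treated dense balanced bipartite hosts. Hamiltonicity for hosts with $n\le2k$ was studied in \cite{KLSDirac,Johansson}. Krivelevich and Samotij \cite{KS} gave bounds, up to constant factors, for hosts with forbidden subgraphs.

Throughout the paper,
\[
p=c/k,\qquad c\to\infty,\qquad c\le2\log k,\qquad \lambda=ce^{-c}.
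\]
Larger $p$ can be handled by monotonicity. A vertex of degree $k$ keeps at most one edge with probability $(1+o(1))\lambda$, and then lies on no cycle. The following notation says that a length is attained up to this loss. For an integer $L=\Theta(k)$, we write $\cir(G_p)\succeq L$ if
\begin{itemize}
\item[(A)] $\PP(\cir(G_p)\ge L)\ge e^{-\lambda L}-o(1)$, and
\item[(B)] a.a.s.\ $\cir(G_p)\ge L-(1+\eta)\lambda L-w$, for every fixed $\eta>0$ and every $w=w(k)\to\infty$.
\end{itemize}
Thus a.a.s.\ $\cir(G_p)\ge(1-o(1))L$, and under \eqref{eq:thr} a.a.s.\ $\cir(G_p)\ge L$.

Call a set $S$ of at least three vertices an \emph{$s$-lobe} if there are two vertices of $S$ that cover all but at most $s$ of the edges leaving $S$. In particular, $V(G)$ is an $s$-lobe. Our main result is the following.

\begin{thm}\label{thm:main}
Let $s\le k/2$ satisfy $ps\to\infty$. Let $G$ have minimum degree at least $k$, and let $\ell$ be the smallest size of an $s$-lobe of $G$. Then $\cir(G_p)\succeq\min\{2k,\ell\}$.
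\end{thm}

We always have $\ell\ge k+1$, since $(j-2)(k+1-j)>s$ for $3\le j\le k$. So Theorem \ref{thm:main} contains the cycle theorems of \cite{KLS} and \cite{GNS}, under the same hypothesis. It also yields Dirac's second bound.

\begin{thm}\label{thm:dirac}
Let $s\le k/2$ satisfy $ps\to\infty$. Let $G$ be an $n$-vertex graph of minimum degree at least $k$ that stays connected after deleting any two vertices and any $s$ edges. Then $\cir(G_p)\succeq\min\{2k,n\}$.
\end{thm}

If a clique is forbidden, no connectivity is needed.

\begin{thm}\label{thm:free}
Fix $r\ge2$. If $G$ is $K_{r+1}$-free and has minimum degree at least $k$, then $\cir(G_p)\succeq\lceil rk/(r-1)\rceil$. In particular, if $G$ is triangle-free and \eqref{eq:thr} holds, then $G_p$ a.a.s.\ has a cycle of length at least $2k$.
\end{thm}

These results are best possible in the following respects.
\begin{itemize}
\item The lengths cannot be increased, as complete bipartite graphs and Tur\'an graphs show. The bounds (A) and (B) are attained by $K_{k+1}$ and $K_{k,k}$, because of the vertices of degree at most one in $G_p$.
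\item The condition $ps\to\infty$ is needed. Join two copies of $K_{k+1}$ by a matching of size $s+3$. If $ps=O(1)$, the whole matching is lost with probability bounded away from zero.
\item Two vertices cannot be replaced by one, in contrast with Dirac's theorem. Arrange copies of $K_{k+1}$ in a ring, with consecutive copies sharing a vertex. This graph stays connected after deleting one vertex and $k-2$ edges. If the ring is long enough, then a.a.s.\ some shared vertex loses all its edges to one of its cliques, and then $\cir(G_p)\le k+1$.
\end{itemize}

The proof builds on several earlier ideas. We use depth first search as in \cite{BKS,KLS,Riordan}, and we merge cycles by the theorems of Menger and Mader as in \cite{KLS}. Growing a decomposition from cut-dense subgraphs is an idea of Pokrovskiy \cite{Pok}, developed in \cite{CMW}. Their decomposition discards a small proportion of all edges, whereas we can afford only $O(1/p)$ edges per piece. The strategy of isolating a dense piece with few outgoing edges comes from \cite{GNS}.

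Section \ref{sec:prelim} collects tools. Section \ref{sec:local} treats graphs whose random subgraphs are highly connected on most of their vertices. Section \ref{sec:global} reduces the general case to this one.

\medskip
\noindent\textbf{Notation.} We write $|H|$ for the order of $H$, and $N(v)$ and $d(v)$ for the neighborhood and degree of $v$. The number of edges inside $X$ is $e(X)$, and $e(X,Y)$ counts the adjacent pairs in $X\times Y$. The set of vertices outside $X$ with a neighbor in $X$ is $\partial X$. A \emph{cherry} is a path with two edges. Logarithms are natural, and we omit inessential rounding.

It suffices to prove our assertions along a subsequence of any given subsequence. We therefore pass to subsequences freely, and assume for instance that a given nonnegative quantity is either $o(k)$ or $\Omega(k)$. An estimate proved for all sequences with given constants is uniform, as one sees by taking the worst case for each $k$. Note that $\cir(G_p)\succeq L'$ implies $\cir(G_p)\succeq L$ for $L\le L'$. This is clear for (B), and for (A) when $L'-L=o(k)$. If $L'-L=\Omega(k)$, then (A) for $L$ follows from (B) for $L'$.

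\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}

We use the inequalities of Chernoff, Harris and Janson; see \cite{JLR}. The last says that none of the edge sets $A_i$ is present with probability at most $\exp(-\mu^2/2\Delta)$. Here $\mu=\sum p^{|A_i|}$, and $\Delta=\sum p^{|A_i\cup A_j|}$ is summed over ordered pairs with $A_i\cap A_j\ne\emptyset$, including $i=j$. We often use Markov's inequality as follows: if each of $j$ objects is bad with probability $o(1)$, then a.a.s.\ only $o(j)$ are bad, and none if $j$ is bounded.

A \emph{round} is an independent copy of $G_q$ with $q=\Theta(p)$. For suitable $q$, the graph $G_p$ contains the union of any fixed number of rounds. The results of this section use only $c\to\infty$, so they apply to each round.

\begin{lem}\label{lem:sparse}
If $|H|=O(k)$ and $\beta>0$ is fixed, then a.a.s.\ every set of $j$ vertices, where $1\le j\le\beta k/10$, spans fewer than $\beta cj$ edges of $H_p$.
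\end{lem}
\begin{proof}
The failure probability is at most
$\sum_j\binom{|H|}{j}\binom{j^2/2}{\beta cj}p^{\beta cj}\le\sum_j\big(O(k/j)\,(ej/2\beta k)^{\beta c}\big)^j=o(1)$.
\end{proof}

\begin{lem}\label{lem:match}
Let $H$ have $m$ edges and maximum degree at most $d$, where $mp\to\infty$. If $j\le\lceil m/4d\rceil$ and $j\le mp/4$, then $H_p$ a.a.s.\ has a matching of size $j$.
\end{lem}
\begin{proof}
Build a matching greedily, querying only edges disjoint from it. If it ends with fewer than $j$ edges, then at least $m/2$ queries gave fewer than $mp/4$ successes. This has probability $o(1)$.
\end{proof}

For an edge set $E$, let $\capa(E)$ be $p$ times the largest size of a subset of $E$ with maximum degree at most $\lceil1/p\rceil$. If $\capa(E)\to\infty$, then a round a.a.s.\ contains a matching in $E$ of any fixed size. If $\capa(E)\le\tau$, then some $2\tau$ vertices cover all but $\tau/p$ edges of $E$, namely the vertices of degree $\lceil1/p\rceil$ in a largest subset.

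\subsection{Depth first search and dense subgraphs}

Depth first search (DFS) keeps a stack, which spans a path. At each step it pushes an unvisited neighbor of the top vertex, or pops that vertex if there is none. When the stack is empty it pushes a new root. If it is run on $H_p$ and edges are queried only when needed, then every unqueried edge of $H$ joins a vertex to one of its ancestors in the resulting forest.

For $0<\rho<1$, a \emph{$\rho$-seed} is a vertex set $Z$ with $\rho k\le|Z|\le5k$ such that $e(A,Z\setminus A)\ge\rho|A||Z\setminus A|$ for all $A\subseteq Z$.

\begin{lem}\label{lem:dfs}
For every $\alpha>0$ there is $\rho>0$ such that if $H$ has average degree at least $\alpha k$ and no $\rho$-seed, then a.a.s.\ $\cir(H_p)\ge3k$.
\end{lem}
\begin{proof}
A set of at most $5k$ vertices spans fewer than $18\rho k^2$ edges. Otherwise it contains a minimal nonempty set $Z$ with $e(Z)\ge\rho|Z|^2/2+\rho k|Z|$, and minimality makes $Z$ a $\rho$-seed.

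Let $n=|H|\ge\alpha k$ and run DFS on $H_p$. Fewer than $n$ queries succeed, so a.a.s.\ at most $2n/p=o(nk)$ edges are queried. Divide the $2n$ steps into at most $(2+1/\alpha)n/k$ intervals of at most $k$ steps. During one interval, at most $5k$ vertices appear in the top $3k$ places of the stack. Hence at most $18\rho(2+1/\alpha)nk$ edges join a vertex to an ancestor at distance less than $3k$. For small $\rho$, this leaves $\alpha nk/4$ unqueried edges that would each close a cycle of length at least $3k$. A.a.s.\ one of them is present.
\end{proof}

\begin{lem}\label{lem:seed}
Fix $\rho,\eta>0$, put $\sigma=\rho^3/300$, and let $Z$ be a $\rho$-seed of $H$. A.a.s.\ the following hold.
\begin{itemize}
\item[(i)] If $|T|\le\rho^2k/8$ and $A\subseteq Z\setminus T$ has size at least $\eta k$, then more than half of $Z$ is within distance $5/\rho$ of $A$ in $H_p[Z\setminus T]$.
\item[(ii)] Let $|T|\le\rho^2k/20$ and $5\eta k\le j\le\sigma k$. Take any $j$ disjoint paths, possibly single vertices, with ends in $Z\setminus T$ and no other vertex in $Z$. Then at least $j-4\eta k$ of them can be joined into a cycle by paths of $H_p[Z\setminus T]$.
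\end{itemize}
\end{lem}
\begin{proof}
If $\eta k\le|A|\le|Z|/2$ and $|B|<\rho|Z|/4$, then $\Omega(k^2)$ edges join $A$ to $Z\setminus(A\cup B)$. By a union bound over $2^{O(k)}$ pairs, a.a.s.\ every such $A$ has at least $\rho|Z|/4$ neighbors in $Z\setminus A$ in $H_p$. A ball that avoids $T$ therefore grows by $\rho|Z|/8$ at each step until it exceeds $|Z|/2$. This proves (i).

For (ii), orient the given paths. A \emph{connector} is a path of length at most $10/\rho$ in $H_p[Z\setminus T]$ from the last vertex of one given path to the first vertex of another. Its interior must avoid all the ends and all connectors used earlier. At most $\rho^2k/8$ vertices are ever forbidden. So by (i) there is always a connector from any family of $\eta k$ paths to any disjoint family of that size. Run DFS on the paths, using connectors as arcs. When equally many paths are popped and unvisited, no connector leads from the former to the latter. The stack then holds more than $j-2\eta k$ paths, and a connector from its top $\eta k$ paths to its bottom $\eta k$ paths closes the cycle.
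\end{proof}

The next lemma is a standard use of Szemer\'edi's regularity lemma, in the manner of \L uczak \cite{Luczak}.

\begin{lem}\label{lem:cover}
Let $|H|=O(k)$ and fix $\eta>0$. There is a partition $V(H)=A\cup M\cup I$ with $e(I,I\cup M)\le\eta k^2$ such that $H_p$ a.a.s.\ has $O(1)$ disjoint cycles, each of length $\Omega(k)$, of total length at least $2|A|+|M|-\eta k$. If $H$ has minimum degree at least $d$, this total is at least $\min\{|H|,2d\}-O(\sqrt\eta)k$.
\end{lem}
\begin{proof}
We may assume $|H|\ge\eta k$. Take an $\varepsilon$-regular partition with $\varepsilon$ small in terms of $\eta$, and form the reduced graph of regular pairs of density at least $2\varepsilon$. It has a half-integral fractional matching and a half-integral fractional vertex cover of the same weight. Let $A$ and $M$ be the unions of the parts of cover weight $1$ and $1/2$, and let $I$ be the rest. Then $e(I,I\cup M)=O(\varepsilon)k^2$.

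After halving all parts, the matching gives disjoint balanced pairs that cover $2|A|+|M|$ vertices. By a union bound, in each pair $H_p$ a.a.s.\ has an edge between any two opposite subsets of relative size $2\varepsilon$. So a maximal matching in the pair misses an $O(\varepsilon)$ fraction of it. The DFS argument of Lemma \ref{lem:seed}, with single edges as connectors, joins all but an $O(\varepsilon)$ fraction of the matching into a cycle.

For the last assertion, either $|I|<\sqrt\eta k$, or some vertex of $I$ has at least $d-\sqrt\eta k$ neighbors in $A$.
\end{proof}

\subsection{High connectivity}

We use Menger's theorem and Mader's theorem, which says that a graph of average degree at least $4t$ has a $t$-connected subgraph; see \cite{Diestel}. A vertex set is \emph{$t$-inseparable} if no two of its vertices can be separated by deleting fewer than $t$ other vertices. The following refines a lemma of \cite{KLS}.

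\begin{lem}\label{lem:merge}
For all $j$ and $0<\eta<1$ there is $t$ with the following property. Let $C_1,\dots,C_j$ be disjoint cycles in a graph. Suppose that for each $i>1$ some $t$-inseparable set $T_i$ has at least $t$ vertices on each of $C_1$ and $C_i$. Then there is a cycle of length at least $(1-\eta)\sum|C_i|$.
\end{lem}
\begin{proof}
We use induction on $j$, the case $j=1$ being trivial. Cut each cycle into at most $a=O(j/\eta)$ arcs. Do this so that the interior of an arc contains at most an $\eta/2$ fraction of the cycle's vertices, and of its vertices in each $T_i$. By Menger's theorem there are $t$ disjoint paths from $C_1$ to the other cycles, internally disjoint from all the cycles. If $t>ja^2$, two of them join the same arc of $C_1$ to the same arc of some $C_i$. They merge $C_1$ and $C_i$, losing only interior vertices of these arcs. The new cycle has at least $t/2$ vertices in each of $T_2,\dots,T_j$. For large $t$, we may apply induction with $\eta/2$.
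\end{proof}

Call $H$ \emph{linked} if, for every fixed $t$ and every round $H_q$, we can choose a $t$-inseparable set of $H_q$ that contains each given vertex with probability $1-o(1)$. The choice may be randomized, and we call this set a \emph{core}. A linked graph stays linked when we delete $O(1)$ vertices. It also stays linked when we add a vertex with $\omega(1/p)$ neighbors, since that vertex a.a.s.\ has $t$ neighbors in the core.

Let $H$ be linked and let $Y$ be a set of $O(k)$ vertices. A.a.s.\ the core contains all but $o(k)$ vertices of $Y$. Hence any $O(1)$ disjoint cycles of length $\Omega(k)$ in $H_p[Y]$ can be merged with a loss of $o(k)$. Letting $\eta\to0$ slowly in Lemma \ref{lem:cover}, we obtain a partition $Y=A\cup M\cup I$ with
\begin{equation}\label{eq:cover}
e(I,I\cup M)=o(k^2)\qquad\text{and a.a.s.}\qquad\cir(H_p)\ge2|A|+|M|-o(k).
\end{equation}

\section{Cycles in linked graphs}\label{sec:local}

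In this section we prove the following theorem.

\begin{thm}\label{thm:local}
Let $V(H)$ be partitioned into a nonempty set $P$ and a set $Q$ of size $O(1)$. Suppose that every vertex of $Q$ has $\omega(1/p)$ neighbors in $P$, and that
\begin{equation}\label{eq:def}
\sum_{v\in P}\max\{0,k-d(v)\}=o(k).
\end{equation}
Suppose also that one of the following holds:
\begin{itemize}
\item[(a)] $H[P]$ is linked;
\item[(b)] $P$ splits into two sets of size $k+o(k)$, each inducing minimum degree $k-o(k)$, and two vertices $x,y\in Q$ each have $\omega(1/p)$ neighbors in both sets.
\end{itemize}
Then $\cir(H_p)\succeq\min\{2k,|H|\}$.
\end{thm}

We need two lemmas, whose proofs are deferred to the end of the section. Write $H_p=\Gamma_1\cup\Gamma_2\cup\Gamma_3$ as a union of three rounds, with $(1-q)^3=1-p$. A vertex is \emph{full} in a graph if its degree there is at least $k-k/c^2$. The first lemma deals with vertices of low random degree. It discards a set $D$ and covers the remaining such vertices by cherries.

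\begin{lem}\label{lem:prep}
Let $|H|=\Theta(k)$, let $H'$ be a spanning subgraph of $H$, and let $R\subseteq V(H)$. Suppose that every vertex has $\Omega(k)$ neighbors in $R$ in $H'$, except for $O(1)$ \emph{thin} vertices, which have degree $\omega(1/p)$ in $H'$. Let $u$ be the number of vertices that are not full in $H'$.

By exposing part of $H_p$, we a.a.s.\ obtain sets $D\subseteq W$ and disjoint cherries in $H_p[W\setminus D]$ with the following properties. Here $S$ is the set of vertices that are neither in $D$ nor centers of cherries.
\begin{itemize}
\item[(i)] Each vertex that is not thin lies in $W$ with probability $o(1)$.
\item[(ii)] Every vertex of $S$ has $\Omega(c)$ neighbors in $R\setminus W$ in $\Gamma_1\cap H'$. The rounds $\Gamma_2,\Gamma_3$ are unexposed inside $S$.
\item[(iii)] The expected number of cherry edges outside $H'$ is $o(u/c^2)$.
\item[(iv)] Let $A$ be a fixed set of $\Theta(k)$ vertices, all but $O(c^2)$ of them full in $H$. Then $\PP(D\cap A=\emptyset)\ge e^{-\lambda|A|}-o(1)$. For fixed $\eta>0$ and $w\to\infty$, a.a.s.\ $|D\cap A|\le(1+\eta)\lambda|A|+w$.
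\end{itemize}
\end{lem}

A graph on $m=\Theta(k)$ vertices is \emph{bi-dense} if all but $o(k)$ vertices have degree at least $m/2-o(k)$ and, for some fixed $\alpha>0$, we have $e(X,Y)\ge\alpha k^2$ whenever $|X|,|Y|\ge m/2-\alpha k$. For a set $F$ of pairs, $F[A]$ denotes the set of its pairs inside $A$.

\begin{lem}\label{lem:ham}
Let $|H'|=\Theta(k)$, and let $F$ be a set of $o(k)$ disjoint pairs of vertices. Suppose that either $H'$ is bi-dense, or $H'$ is bipartite with parts $A,B$, has $|A||B|-o(k^2)$ edges, and
\begin{equation}\label{eq:bal}
|A|-|F[A]|=|B|-|F[B]|.
\end{equation}
Fix $\alpha>0$. Let $\Gamma\subseteq H'$ be such that every nonempty set $T$ of at most $\alpha k$ vertices is adjacent in $\Gamma$ to more than $3|T|$ vertices not covered by $F$. Then a.a.s.\ $\Gamma\cup H'_q\cup F$ has a Hamilton cycle through all pairs of $F$.
\end{lem}

We always combine these lemmas in the same way. The set $F$ consists of the pairs of ends of the cherries, and of $o(k)$ further pairs outside $W$, only $O(1)$ of which meet $R$. Each further pair also stands for a path of $H_p$, possibly found using $\Gamma_2$. We may delete from $S$ some vertices that are outside $R\cup W$ and not covered by $F$. By (ii), every vertex of $S$ still has $\Omega(c)$ neighbors in $S$ not covered by $F$ in $\Gamma=(\Gamma_1\cap H')[S]$. If a set $T$ had at most $3|T|$ such neighbors, then $4|T|$ vertices would span $\Omega(c|T|)$ edges. So Lemma \ref{lem:sparse} gives the required expansion, and Lemma \ref{lem:ham} applies to $H'[S]$ with the round $\Gamma_3$. Replacing the pairs by their paths gives a cycle of $H_p$. We call this \emph{completing} $F$.

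\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $m=|H|$ and $L=\min\{2k,m\}$. We may assume that $\PP(\cir(H_p)\ge2k)$ is bounded away from $1$. Call the vertices of $Q$ of degree $o(k)$ thin. All other vertices have degree $\Omega(k)$. Under (a), the graph $H$ is linked.

We first show that if $m=O(k)$, then one of Cases 1--3 below applies. This is the familiar trichotomy for Dirac graphs; compare \cite{KLSDirac}. Under (b) we are in Case 2, so assume (a).

Suppose that $m\ge2k+\Omega(k)$, and apply \eqref{eq:cover} to $V(H)$. Then $2|A|+|M|\le2k+o(k)$, so $|I|=\Omega(k)$. Almost every vertex of $I$ has at least $k-o(k)$ neighbors in $A$. Hence $|A|=k+o(k)$ and $|M|=o(k)$, and we are in Case 3.

Suppose that $m\le2k+o(k)$ and that $H$ is not bi-dense. Then there are sets $X,Y$ of size at least $m/2-o(k)$ with $e(X,Y)=o(k^2)$. The degree condition forces $m=2k+o(k)$ and $|X|,|Y|=k+o(k)$. If $|X\cap Y|=o(k)$, we are in Case 2. Otherwise a typical vertex of $X\cap Y$ has $k-o(k)$ neighbors outside $X\cup Y$. Then $X$ and $Y$ almost coincide, and we are in Case 3.

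By \eqref{eq:def}, all but $O(c^2)$ vertices are full in $H$.

\medskip\noindent\textbf{Case 1. $H$ is bi-dense.}

Apply Lemma \ref{lem:prep} with $H'=H$ and $R=V(H)$, and complete. The cycle has length $m-|D|$, and (iv) gives the result.

\medskip\noindent\textbf{Case 2. $V(H)$ splits into sets $A,B$ of size $k+o(k)$, each inducing $k^2/2-o(k^2)$ edges.}

Move $o(k)$ vertices, treating the thin ones last, so that every vertex has $\Omega(k)$ neighbors on its own side, or $\omega(1/p)$ if it is thin. Under (b), only vertices of $Q$ need to be placed. Let $H'=H[A]\cup H[B]$ and $R=V(H)$, and let $E$ be the set of edges between $A$ and $B$. We arrange that $F$ has a positive even number of pairs between $A$ and $B$.

If $\capa(E)\to\infty$, fix a subset of $E$ attaining $\capa(E)$ and apply Lemma \ref{lem:prep}. By (i), a.a.s.\ half of this subset avoids $W$. So $\Gamma_2$ has two disjoint edges of $E$ outside $W$, and we add one or both to $F$.

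If $\capa(E)=O(1)$, then $O(1)$ vertices cover all but $O(1/p)$ edges of $E$. With probability $\Omega(1)$ they separate the two sides in $H_p$. Thus $H$ is not linked, and (b) holds. Moreover, all but $O(c^2)$ vertices are full in $H'-x-y$. Apply Lemma \ref{lem:prep} to $H-x-y$. By (iii), a.a.s.\ all cherries lie in $H'$. A.a.s.\ $x$ and $y$ are the centers of two further disjoint cherries, each with one end in $A\setminus W$ and one in $B\setminus W$. Add their pairs of ends to $F$.

Let $a_ib_i$, for $1\le i\le2j$, be the pairs of $F$ with $a_i\in A$ and $b_i\in B$. Both sides are bi-dense. Apply Lemma \ref{lem:ham} to $S\cap A$, with the pairs of $F[A]$ and the pairs $a_{2i-1}a_{2i}$. Removing the latter leaves $j$ paths that pair up the $a_i$. Now apply the lemma to $S\cap B$, with $F[B]$ and the corresponding pairing of the $b_i$. Together these give one cycle of length $m-|D|$, and we finish by (iv).

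\medskip\noindent\textbf{Case 3. $m=O(k)$, and $V(H)$ splits into $A,B$ with $|A|=k+o(k)$, $|B|\ge k-o(k)$ and $e(A,B)=|A||B|-o(k^2)$.}

Move $o(k)$ vertices so that every vertex has $\Omega(k)$ neighbors on the other side, or $\omega(1/p)$ if it is thin. Name the sides so that $|A|\le|B|$. As long as $|A|<\min\{k,\lfloor m/2\rfloor\}$ and some vertex of $B$ has at least $k/300$ neighbors in $B$, move that vertex to $A$. After each move, transfer to $B$ any thin vertex of $A$ that has most of its neighbors in $A$. There are $o(k)$ moves, so the degree conditions persist. Let $a=|A|\le b=|B|$ be the final sizes, and let $H'$ consist of the edges between $A$ and $B$.

Let $\mu k$ be the number of nonadjacent pairs between $A\cap P$ and $B\cap P$, and put $\theta=1+|k-a|+\mu=o(k)$. Summing degrees and using \eqref{eq:def} gives
\begin{equation}\label{eq:inside}
2e(B)\ge|B\cap P|(k-a)+\mu k-o(k),\qquad 2e(A)\ge|A\cap P|(k-b)+\mu k-o(k).
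\end{equation}
The degrees in $H'$ fall short of $k$ by $O(\theta k)$ in total. So only $O(\theta c^2)$ vertices are not full in $H'$.

Choose $R$ with $|R|\le k/10$ so that every vertex that is not thin has $\Omega(k)$ neighbors in $R$ in $H'$, and so that $R$ misses at least half of the edges of each of $H[A]$ and $H[B]$. A random set of small constant density has these properties with positive probability. Apply Lemma \ref{lem:prep}. Let $f_A$ and $f_B$ count the cherry edges inside $A$ and $B$, and put $f=f_A+f_B$. By (iii), a.a.s.\ $f=o(\theta)$, and so $f=0$ if $\theta$ is bounded.

We claim that $\Gamma_2$ a.a.s.\ has matchings $M_A$ in $A$ and $M_B$ in $B$, of size $O(\theta)$ and avoiding $R\cup W$, such that
\begin{equation}\label{eq:slack}
2a+|M_B|\ge L+f,\qquad 2b+|M_A|\ge L+f.
\end{equation}
If a side spans $\Omega(\theta k)$ edges, then by (i) a.a.s.\ a third of them avoid $R\cup W$. Lemma \ref{lem:match} then gives a nonempty matching of size $\Omega(\theta)$ in that side. For $M_B$ there are three possibilities.
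\begin{itemize}
\item $a\ge k$. The empty matching suffices unless $\theta\to\infty$ and $a-k=o(\theta)$. In that event $\mu=(1-o(1))\theta$, and \eqref{eq:inside} gives $e(B)=\Omega(\theta k)$.
\item $a=\lfloor m/2\rfloor<k$. Here $L-2a\le1$, and \eqref{eq:inside} gives $e(B)\ge\theta k/6$, which suffices.
\item $a<k$ and $H[B]$ has maximum degree below $k/300$. Again $e(B)\ge\theta k/6$. Now Lemma \ref{lem:match} gives a matching of size $\lceil3\theta\rceil$, while $L-2a\le2\theta$.
\end{itemize}
For $M_A$, note that $2b-L\ge\max\{b-a,2(b-k)\}$. The empty matching suffices unless $\theta\to\infty$ and this maximum is $o(\theta)$. In that event $k-b\ge-o(\theta)$ and $k-b+\mu=(1-o(1))\theta$, so \eqref{eq:inside} gives $e(A)=\Omega(\theta k)$. This proves \eqref{eq:slack}.

When $F$ comes from the cherries alone, the left side of \eqref{eq:bal} for $H'[S]$, minus the right side, equals $(|A\setminus D|-f_A)-(|B\setminus D|-f_B)$. Suppose this is at most zero; the other case is symmetric. Add edges of $M_B$ to $F$ one at a time until \eqref{eq:bal} holds. If they run out, continue by deleting vertices of $B$ outside $R\cup W\cup V(M_B)$. Then complete $F$.

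If no vertex was deleted, the cycle has length $m-|D|$. Otherwise it has $|A\setminus D|$ vertices in $A$ and $|A\setminus D|-f_A+f_B+|M_B|$ vertices in $B$. By \eqref{eq:slack}, its length is then at least $L-2|D\cap A|$. If $b\ge k+\Omega(k)$, this last outcome must occur, and we apply (iv) to $A$. If $b=k+o(k)$, the length is in every case at least $L-2\max\{|D\cap A|,|D\cap B|\}$. Then (iv) for $V(H)$ gives (A), and (iv) for $A$ and $B$ gives (B).

\medskip\noindent\textbf{Case 4. $m/k\to\infty$.}

Here (a) holds. Delete the thin vertices. The graph $H$ remains linked, all but $o(k)$ vertices have degree at least $k$, and the minimum degree is at least $4\gamma k$ for some fixed $0<\gamma<1/10$.

Fix $\eta>0$, and take $\rho$ from Lemma \ref{lem:dfs} with $\alpha=\eta$. Each $\rho$-seed a.a.s.\ contains a cycle of length $\Omega(k)$, and such cycles can be merged. So a maximal family of disjoint $\rho$-seeds has $O(1)$ members. Let $Z$ be its union. By Lemma \ref{lem:dfs}, $H-Z$ has average degree below $\eta k$. Choose a set $Y$ of $2000k$ vertices outside $Z$, each of degree at least $k$ and with at most $2\eta k$ neighbors outside $Z$. Apply \eqref{eq:cover} to $Z\cup Y$. Since $2|A|+|M|\le2k+o(k)$, at least $1000k$ vertices of $Y\cap I$ have at least $(1-3\eta)k$ neighbors in $A$.

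Letting $\eta\to0$ slowly, we obtain disjoint sets $A_0,B_0$ with $|A_0|=k+o(k)$ and $|B_0|=1000k$. Every vertex of $B_0$ has degree at least $k$ and is adjacent to all but $o(k)$ vertices of $A_0$. After removing $o(k)$ vertices from $A_0$, each of its vertices has at least $2k$ neighbors in $B_0$. Extend $A_0$ to a set $A$ by adding vertices with at least $2k$ neighbors in $B_0$, until $|A|\ge k$ or no such vertex remains. Put $h=\max\{0,k-|A|\}=o(k)$.

Let $B_1\supseteq B_0$ consist of the vertices outside $A_0$ with at least $\gamma k$ neighbors in $A_0$. Let $A_1$ consist of the vertices outside $A_0\cup B_1$ with at least $\gamma k$ neighbors in $B_1$. We claim that $H_p-A$ a.a.s.\ has $5h$ disjoint paths with both ends in $B_1$, each an edge or a cherry centered in $A_1$. We may assume $h\ge1$.

If $|A_1|\ge\gamma k$, take $10h$ vertices of $A_1\setminus A$ and look for two new neighbors of each in $B_1\setminus A$. Each attempt succeeds with probability $1-o(1)$.

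If $|A_1|<\gamma k$, then $V(H)=A_0\cup B_1\cup A_1$. Indeed, the other vertices would induce minimum degree at least $\gamma k$, and so would contain a seed. Its cycle would merge with the cycles given by Lemma \ref{lem:cover} in $A_0\cup B_0$, and we would a.a.s.\ get length $2k+\Omega(k)$. Now choose $h$ edges from each vertex of $B_0\setminus A$ to vertices outside $A$. These form a graph with at least $400hk$ edges and maximum degree at most $3k$. By Lemma \ref{lem:match}, one round contains a matching of $10h$ of them. In another round, try to extend each end in $A_1$ to a new vertex of $B_1\setminus A$. Each attempt succeeds with probability $1-o(1)$, which proves the claim.

Let $B$ consist of $B_0\setminus A$ and the ends of these paths. Let $H'$ be the bipartite graph between $A$ and $B$, whose edges are still unexposed. Apply Lemma \ref{lem:prep} with $H'$ in both roles. For $R$ take $A$ together with a random set of $k/10$ vertices of $B$ that are not ends. By (i), a.a.s.\ $2h$ of the paths avoid $W$. Add their pairs of ends to $F$, delete vertices of $B$ until \eqref{eq:bal} holds, and complete. Consecutive vertices of $A\setminus D$ on the cycle are separated by one vertex of $B$ or by one of the $2h$ paths. The length is therefore at least $2|A\setminus D|+2h\ge2k-2|D\cap A|$. All vertices of $A$ are full in $H'$, so (iv) finishes the proof.
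\end{proof}

It remains to prove the two lemmas. The closure operation in the first proof is similar to one used by Frieze \cite{Frieze}.

\begin{proof}[Proof of Lemma \ref{lem:prep}]
Set the thin vertices aside for now. This changes degrees by $O(1)$, which does not affect the estimates. Suppose that every other vertex has at least $\gamma k$ neighbors in $R$ in $H'$, where $0<\gamma<1$. Put $\beta=\gamma/100$ and $J=\lceil4/\beta\rceil$. A vertex is \emph{weak} if it has fewer than $\beta c$ neighbors in $R$ in $\Gamma_1\cap H'$. Any $j$ vertices send at least $j\gamma k/2$ distinct edges of $H'$ to $R$. By Chernoff's inequality, they are all weak with probability at most $e^{-\beta cj}$.

Expose $\Gamma_1$ and all edges at weak vertices. Let $E(v)$ be the set of edges of $H'$ at $v$ if $v$ is full in $H'$, and the set of all edges of $H$ at $v$ otherwise. From now on, full means full in $H$. A full vertex is \emph{small} if fewer than $3J$ edges of $E(v)$ are present in $H_p$. Small vertices are weak. Each full weak vertex \emph{selects} $3J$ present edges of $E(v)$, or all of them if it is small.

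Start with the weak vertices and the ends of the selected edges. Repeatedly add any vertex with at least $\beta c/2$ neighbors in the current set in $\Gamma_1$. Call the resulting set $W$, and consider its components under the edges of $\Gamma_1$ and the selected edges. Let $\mathcal E$ be the a.a.s.\ event that there are $o(k)$ weak vertices and that Lemma \ref{lem:sparse} holds with $\beta/4$. On $\mathcal E$, each component has fewer added than initial vertices, since otherwise it would be too dense at the moment when these numbers were equal. So a component with $j$ weak vertices has at most $(6J+2)j$ vertices.

The expected number of $i$-vertex trees of $H_p$ through a given vertex $v$ is $O(c)^i$, and being weak or small is a decreasing event. By Harris's inequality, the probability that $\mathcal E$ holds and $v$ lies in a component with $j$ weak vertices is at most $c^{O(j)}e^{-\beta cj}\le e^{-\beta cj/2}$. This gives (i).

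Call a component \emph{bad} if it has at least $J$ weak vertices, or contains a small vertex and another weak vertex. For two given vertices, the probability that the first is small and the second is weak is at most $c^{O(1)}e^{-(1+\beta)c}$. Indeed, the events become independent if we ignore their common edge in the first. So the same count shows that the union $D'$ of the bad components satisfies
\[
\mathbb E\big[|D'|\,\mathbf 1_{\mathcal E}\big]\le kc^{O(1)}e^{-(1+\beta)c}=o(\lambda k).
\]
Let $D_0$ be the set of full vertices $v$ with at most one present edge in $E(v)$. Let $D''$ be the set of weak vertices that are not full. Put $D=D_0\cup D'\cup D''$.

Every weak vertex outside $D$ can be made the center of a cherry of selected edges whose ends are not weak, with all these cherries disjoint. A small vertex is the only weak vertex of its component, so any two of its selected edges will do. Any other weak vertex has $3J$ choices and fewer than $J$ competitors, so we can choose greedily.

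A vertex of $S\setminus W$ has fewer than $\beta c/2$ neighbors in $W$ in $\Gamma_1$, and a vertex of $S\cap W$ has $O(1)$. This gives (ii). An edge outside $H'$ is selected only by a weak vertex that is not full in $H'$. So the expectation in (iii) is at most $2ue^{-\beta c}$.

For (iv), a.a.s.\ $D''\cap A=\emptyset$, because $c^2e^{-\beta c}\to0$. Also a.a.s.\ $|D'|=o(\lambda k)$. Each vertex lies in $D_0$ with probability at most $(1+o(1))\lambda$, and these events are decreasing. Harris's inequality now gives the first assertion when $\lambda k$ is bounded, and it is trivial when $\lambda k\to\infty$. Two of these events share at most one edge, so their covariance is $O(p\lambda^2)$. Hence $|D_0\cap A|$ has variance $O(\lambda k)$, and Chebyshev's inequality gives the second assertion.

Finally, by (i), a.a.s.\ most $H'$-neighbors of each thin vertex lie outside $W$. Expose its edges, and make it the center of a cherry in $H'$ with two new ends chosen at random outside $W$. Add these $O(1)$ cherries to $W$. Properties (i)--(iv) are preserved.
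\end{proof}

The second proof uses P\'osa's rotations \cite{Posa}, boosters with several edges as in \cite{Montgomery}, and a union bound over the added edges as in \cite{LS}.

\begin{proof}[Proof of Lemma \ref{lem:ham}]
Let $m=|H'|$. Consider the cyclic orders of the vertices in which each pair of $F$ is consecutive. In the bipartite case we also require all other consecutive pairs to join $A$ to $B$. Such orders exist by \eqref{eq:bal}. Given $E_0\subseteq E(H')$, a \emph{gap} is a consecutive pair outside $F\cup\Gamma\cup E_0$. A \emph{booster} is a set of at most three edges of $H'$ whose addition to $E_0$ lowers the minimum number of gaps.

Fix $E_0$ with $|E_0|\le3m$ for which this minimum is positive. We show that, with probability $1-e^{-\Omega(ck)}$, the graph $H'_q$ contains a booster disjoint from $E_0$. This suffices. Indeed, $\sum_{j\le3m}\binom{m^2}{j}q^j=e^{O(k\log c)}$, so a.a.s.\ every such $E_0\subseteq H'_q$ has a booster in $H'_q$. At most $m$ boosters then remove all gaps.

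Take an optimal order and open it at a gap, obtaining a spanning path. Fix one end. Rotate the other end using edges of $\Gamma$ to pivots not covered by $F$. Rotations keep the pairs of $F$ and create no gaps. In the bipartite case they keep the ends on opposite sides. Let $T$ be the set of reachable ends. If neither $z$ nor its neighbors on the original path lie in $T$, then no pair at $z$ is ever broken. Such a $z$ cannot be an available pivot, since rotating at it would put one of these neighbors into $T$. Hence there are at most $3|T|$ pivots, and so $|T|>\alpha k$.

Now rotate the other end as well. We obtain $\Omega(k^2)$ pairs $(x,y)$, each with a fixed path from $x$ to $y$ that has fewer gaps than the optimal order. We discard $o(k^2)$ pairs so that $x$ and $y$ always have degree at least $m/2-o(k)$. Write $v^-$ and $v^+$ for the predecessor and successor of $v$ on the path of a given pair. There are two kinds of boosters, in which the pivots $a,b$ must not be covered by $F$.
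\begin{itemize}
\item If $xa$ and $a^-y$ are edges of $H'$, they form a booster.
\item Let $a\in N(x)$, $v=a^-$ and $b\in N(v)\setminus\{a\}$. Put $b'=b^+$ if $b$ precedes $v$, and $b'=b^-$ otherwise. Two rotations make $b'$ an end. So if $b'\in N(y)$, then $\{xa,vb,b'y\}$ is a booster.
\end{itemize}
We claim that each path has $\Omega(k)$ boosters of the first kind or $\Omega(k^2)$ of the second. In the bipartite case, almost every $a\in N(x)$ gives one of the first kind. Suppose that the claim fails in the bi-dense case, and put $U=\{a^-:a\in N(x)\}$. Then $|U\cap N(y)|=o(k)$. So $U$ has size $m/2+o(k)$ and agrees with the complement of $N(y)$ up to $o(k)$ vertices. For almost every $v\in U$, the set $\{b':b\in N(v)\}$ also has size at least $m/2-o(k)$ and almost avoids $N(y)$, so it almost equals $U$. Thus for all but $o(k^2)$ pairs $(v,b)$ with $v\in U$,
\begin{equation}\label{eq:rot}
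vb\in E(H')\iff b'\in U.
\end{equation}
Apply this in both orders to vertices $v,z\in U$ with $v$ before $z$. For almost all such pairs, $v^+\in U$ if and only if $z^-\in U$. Comparing a short initial or final segment of $U$ with the rest shows that both conditions are almost constant on $U$, with the same truth value. If they are false, \eqref{eq:rot} gives $e(U,U)=o(k^2)$. If they are true, $U$ is almost invariant under both shifts, and \eqref{eq:rot} gives $e(U,V(H')\setminus U)=o(k^2)$. Both contradict bi-density, which proves the claim.

So for some $j\in\{2,3\}$ there are $\Omega(k^{j+1})$ boosters with $j$ edges, indexed by $(x,y,a)$ or by $(x,y,a,b)$. Since $(x,y)$ determines the path, any $i\ge1$ given edges occur together for $O(k^{j-i})$ indices. We may therefore discard the boosters that meet $E_0$, as well as the $O(k^j)$ in which two of the named vertices coincide. In Janson's inequality we have $\mu=\Omega(k^{j+1}q^j)$ and $\Delta=O(\mu(kq)^{j-1})$. Thus $\mu^2/\Delta=\Omega(ck)$, as required.
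\end{proof}

\section{Cycles of length $2k$}\label{sec:global}

In this section we prove Theorem \ref{thm:main}. We split most of $G$ into linked pieces. A cycle through three pieces can be made longer than $2k$. If there is no such cycle, then one or two of the pieces form a lobe.

\subsection{Cycles through three sets}

Suppose that $|P|\le2k$ and that $G[P]$ has minimum degree $k-o(k)$. Then a.a.s.\ every shortest path in a round of $G[P]$ has $o(k)$ vertices. Indeed, every vertex has at most three neighbors on such a path, so the degrees along it sum to $O(k)$. But a.a.s.\ all except $o(k)$ vertices have degree $\Omega(c)$.

\begin{lem}\label{lem:enlarge}
Let $P_1,\dots,P_j$, where $j\le3$, be disjoint sets of size at most $2k$, each inducing a linked graph of minimum degree at least $k-o(k)$. Let $C$ be a cycle with an edge inside each $P_i$, and put $\ell_i=|V(C)\cap P_i|$. Then a.a.s.
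\[
\cir(C\cup G_p)\ge\sum_i\max\big\{\ell_i,\min\{|P_i|,2k-\ell_i\}\big\}-o(k)\ge jk-o(k).
\]
\end{lem}
\begin{proof}
Fix $\eta>0$, and let $t$ be large in terms of $\eta$. If $\ell_i<t$, take an edge $uv$ of $C$ in $P_i$. In one round, walk $t$ steps from $u$ through new vertices of $P_i$. In another, join the last vertex to $v$ by a shortest path in $P_i$ that avoids the other $O(1)$ used vertices. This is a.a.s.\ possible because $G[P_i]$ is linked. Replacing $uv$ by this path makes $\ell_i\ge t$ and changes $\ell_i$ by $o(k)$.

In a new round, apply Lemma \ref{lem:cover} to each $G[P_i\setminus V(C)]$. It gives cycles of total length at least $\min\{|P_i|-\ell_i,2(k-\ell_i)\}-O(\sqrt\eta)k$, and their number is bounded in terms of $\eta$. In a last round, the core of $G[P_i]$ a.a.s.\ contains $t$ vertices of $C$ and of each of these cycles. Apply Lemma \ref{lem:merge} with $C_1=C$, and let $\eta\to0$.
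\end{proof}

We need the following part of a theorem of Watkins and Mesner \cite{WM}. \emph{If three vertices of a $2$-connected graph lie on no common cycle, then they lie in three pairwise disjoint sets $D_1,D_2,D_3$, one in each, with $|\partial D_i|\le2$.}

Call a set $R$ with $|\partial R|\le2$ a \emph{region}. A region that meets a $3$-inseparable set $T$ contains $T\setminus\partial R$.

\begin{lem}\label{lem:regions}
Let $T_1,\dots,T_g$ be disjoint $3$-inseparable sets of size five in a graph, and suppose that no cycle meets three of them. Then there are at least $g/8$ disjoint regions, each meeting one or two of the $T_i$.
\end{lem}
\begin{proof}
Each $T_i$ lies in a unique block, and is $3$-inseparable there. Call these blocks \emph{marked}.

First work inside a block that contains at least three of the sets. If two regions both miss some $T_l$ in this block, then their union has at least two neighbors. Since $|\partial(\cdot)|$ is submodular, their intersection is a region. By the Watkins--Mesner theorem, for distinct $i,l,l'$ there is a region that contains a prescribed vertex of $T_i$ and misses $T_l\cup T_{l'}$. Intersecting over $l'$, with $l$ fixed, gives a region that meets only $T_i$. Let $D_i$ be a minimal such region. For $l\ne i$, both $D_i$ and the complement of $D_l\cup\partial D_l$ are regions that miss $T_l$. Their intersection is a region that meets $T_i$, so it equals $D_i$. Hence the $D_i$ are disjoint.

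Call a cutvertex of a marked block \emph{active} if the branch of the block forest beyond it contains another marked block. Consider a marked block with $j$ of the sets $T_i$ and $a$ active cutvertices. If $j\ge3$, take those $D_i$ that contain no active cutvertex. There are at least $j-a$ of them. If $j\le2$ and $a\le2$, take the block minus its active cutvertices. To each set taken, add the branches hanging from its vertices. Over all marked blocks, this gives disjoint regions of the whole graph of the required kind.

In every case, the number $n_0$ of regions taken from a block satisfies $8n_0\ge j-3(a-2)$. Consider the smallest subforest of the block forest that connects the marked blocks within each component. Its leaves are marked, and a marked block has degree $a$ in it. So $\sum(a-2)\le0$ over the marked blocks, and summing proves the lemma.
\end{proof}

\subsection{Finding long cycles}

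In proving Theorem \ref{thm:main}, we may assume that
\begin{equation}\label{eq:star}
\PP(\cir(G_p)\ge2k)\text{ is bounded away from }1.
\end{equation}
The following structural lemma is proved in the next subsection.

\begin{lem}\label{lem:structure}
Let $G$ have minimum degree at least $k$ and satisfy \eqref{eq:star}. Along a subsequence, there are a constant $t\ge1$ and disjoint sets $X,P_1,\dots,P_g$, with $g\ge1$ and $|X|\le tg$, such that:
\begin{itemize}
\item[(a)] each \emph{piece} $P_i$ is nonempty and induces a linked graph;
\item[(b)] for each $i$ there is a set $Y_i\subseteq X$ of size at most $t$ such that at most $t/p$ edges join $P_i$ to vertices outside $P_i\cup Y_i$;
\item[(c)] the vertices outside $X$ and the pieces are covered by at most $g/100$ sets, each inducing a linked graph.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:structure}, and choose $s'$ with $ps'\to\infty$ and $s'=o(s)$. The \emph{hubs} of $P_i$ are the vertices outside $P_i$ with at least $s'$ neighbors in $P_i$. They form a set $Q_i\subseteq Y_i$, and only $O(s')=o(k)$ edges join $P_i$ to vertices outside $P_i\cup Q_i$. So $G[P_i]$ has minimum degree at least $k-o(k)$, and Theorem \ref{thm:local}(a) applies to $G[P_i\cup Q_i]$. We are therefore done if some $|P_i|\ge2k$, or if some $P_i\cup Q_i$ is an $s$-lobe. Assume that neither happens.

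Expose one round, and take a $3$-inseparable core in each piece and in each set from (c). Expose a second round, and let $\Gamma$ be the union of the two.

Call a piece $P_i$ \emph{regular} if each of its hubs has three $\Gamma$-neighbors in its core, and the core contains a set $T_i$ of five vertices with no $\Gamma$-neighbor outside $P_i$. This has probability $1-o(1)$. For the second condition, fix five vertices of $P_i$ whose neighbors in $G$ all lie in $P_i\cup Y_i$.

Call $x\in X$ \emph{regular} if the following holds for every union $P$ of at most two pieces. If $x$ has at least $s'$ neighbors outside $P$ in $G$, then it has at least $100t$ neighbors outside $P$ in $\Gamma$ that lie in $X$ or in a core. This also has probability $1-o(1)$. To see it, divide $N(x)$ into bundles of size at least $s'/10$ and a remainder of size less than $s'/10$. Do this without splitting any $N(x)\cap P_i$, and so that every bundle of size at least $s'/5$ lies in one piece. Fix three bundles, or all of them if there are fewer. Every relevant $P$ misses one of the fixed bundles. A.a.s.\ most vertices of each fixed bundle lie in $X$ or in a core, and the second round joins $x$ to $100t$ of them.

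If a cycle of $\Gamma$ meets three of the $T_i$, then it has an edge inside each of three pieces. Lemma \ref{lem:enlarge} then a.a.s.\ gives length $3k-o(k)$ in further rounds. By \eqref{eq:star}, we can therefore fix an outcome $\Gamma$ with no such cycle, in which only $o(g)$ pieces and vertices of $X$ are irregular. We use this outcome only to locate a lobe of $G$.

Lemma \ref{lem:regions} gives $(1-o(1))g/8$ disjoint regions of $\Gamma$. A core meets at most three of them, and at most $g/20$ of them contain more than $20t$ vertices of $X$. Since $1/8>3/100+1/20$, one of these regions, say $R$, has the following properties. It contains at most $20t$ vertices of $X$, all regular. It meets the cores of one or two regular pieces, and no other core. Let $P$ be the union of these pieces, and let $Q$ be the set of their hubs.

Every vertex of $Q$ has a $\Gamma$-neighbor in $R$. So all of $Q$ lies in $R$, except for at most two \emph{exceptional} hubs in $\partial R$. A hub in $R$ has fewer than $s'$ neighbors outside $P$ in $G$. Otherwise its regularity would put $100t-2$ vertices of $X$ into $R$. Hence $P\cup Q$ is an $s$-lobe. By our assumption, $P$ consists of two pieces, say $P_1$ and $P_2$.

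One of them, say $P_1$, has at most one exceptional hub that it does not share with the other. Each of its hubs that is neither shared nor exceptional has at most $2s'$ neighbors outside $P_1$. If $|Q_1\cap Q_2|\le1$, it follows that $P_1\cup Q_1$ is an $s$-lobe, contrary to our assumption. So the two pieces share two hubs $x,y$.

In a fresh copy of $G_p$, choose distinct neighbors of $x$ and $y$ in each piece and join them by shortest paths within the pieces. This a.a.s.\ gives a cycle with $o(k)$ vertices and an edge inside each piece. By Lemma \ref{lem:enlarge}, a.a.s.\ $\cir(G_p)\ge|P_1|+|P_2|-o(k)$. By \eqref{eq:star}, both pieces have size $k+o(k)$. Now Theorem \ref{thm:local}(b) applies to $G[P\cup Q]$ and gives $\cir(G_p)\succeq\min\{2k,|P\cup Q|\}$. Since $P\cup Q$ is an $s$-lobe, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:dirac} and \ref{thm:free}]
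In Theorem \ref{thm:dirac}, the only $s$-lobe is $V(G)$. For Theorem \ref{thm:free}, take $s=k/\sqrt c$ and suppose that an $s$-lobe $S$ has size $m<rk/(r-1)$. Call a vertex of $S$ \emph{inner} if all its neighbors are in $S$. All but $s+2=o(k)$ vertices of $S$ are inner, and each inner vertex is nonadjacent to at most $m-k<m/r$ vertices of $S$. So any $r-1$ or fewer inner vertices have a common inner neighbor, and any $r$ have a common neighbor. This produces a $K_{r+1}$, a contradiction.
\end{proof}

\subsection{Proof of the structural lemma}

We grow clusters from seeds and show that each is linked. We then query edges between clusters. Too many successes would give a long cycle, so there are few queries, and this bounds the number of edges of $G$ between different groups of clusters.

Take $\rho$ from Lemma \ref{lem:dfs} with $\alpha=1/10$, and put
\[
\sigma=\rho^3/300,\qquad M=\lceil10/\sigma\rceil,\qquad\gamma=\rho^3/(100M).
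\]
Let $t_0\ge M$ be as in Lemma \ref{lem:merge} for $j=M$ and $\eta=1/4$, and put $K=8t_0^2$. From now on, a seed is a $\rho$-seed.

\medskip\noindent\textbf{Step 1: Clusters.}

The \emph{cluster} of a seed is obtained by repeatedly adding a vertex of $G$ with at least $\gamma k$ neighbors in the current set, for as long as possible. Choose seeds $Z_1,\dots,Z_r$ with clusters $U_1,\dots,U_r$ in turn, each seed not contained in an earlier cluster, until every seed lies in some cluster. Clusters may overlap.

A vertex outside $U_i$ has fewer than $\gamma k$ neighbors in $U_i$. Applying the definition of a seed to $Z_j\setminus U_i$ gives
\begin{equation}\label{eq:overlap}
|Z_i\cap Z_j|\le|U_i\cap Z_j|<\gamma k/\rho\qquad(i<j).
\end{equation}
Let $G^-$ consist of the edges that lie inside no cluster. It has no seed. By Lemma \ref{lem:dfs} and \eqref{eq:star}, all its subgraphs have average degree below $k/10$. In particular, $r\ge1$.

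Order each cluster by time of addition, with the seed first. For each added vertex, fix $\gamma k$ earlier neighbors, its \emph{parents}. Seed vertices have \emph{depth} zero. The depth of an added vertex is one more than the lower median of the depths of its parents.

\begin{claim}\label{cl:depth}
All depths are at most $d=\lceil300/\gamma\rceil$.
\end{claim}
\begin{proof}
Otherwise consider the first vertex of depth greater than $d$ in some cluster. All earlier vertices have depth at most $d$, and at least $\gamma k/2$ of them have depth exactly $d$. Start two walks at each of $\gamma k/20$ of these vertices. Each step follows a present edge to an unvisited parent. In the first $d-1$ steps the depth must drop by at most one. Afterwards it must drop by at least one, until the walk reaches the seed. Each rule allows at least half of the parents, and a walk has at most $2d$ steps. A walk that finds no suitable edge is abandoned.

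Always advance an unfinished walk whose position is latest in the order, moving the two walks at a common start together. Then the only visited vertices earlier than this position are current or final positions of other walks. There are at most $\gamma k/10$ of those. So each step has at least $\gamma k/3$ unexposed edges available, and fails with probability $o(1)$. A.a.s.\ we obtain $\gamma k/40$ disjoint paths of length at least $d$ that meet the seed exactly in their two ends. Lemma \ref{lem:seed}(ii) joins half of them into a cycle of length at least $3k$. This contradicts \eqref{eq:star}.
\end{proof}

A vertex $x$ is \emph{$t$-tied} to a seed $Z$ in a graph if, after deleting any set of fewer than $t$ other vertices, the component of $x$ contains more than half of $Z$. The vertices $t$-tied to $Z$ form a $t$-inseparable set.

\begin{claim}\label{cl:tied}
For fixed $t$, each vertex of $U_i$ is $t$-tied to $Z_i$ in a round of $G[U_i]$ with probability $1-o(1)$. In particular, $G[U_i]$ is linked.
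\end{claim}
\begin{proof}
A vertex $x\in Z_i$ has at least $\gamma k$ neighbors in $Z_i$. By Lemma \ref{lem:seed}(ii), a.a.s.\ some cycle in $Z_i\setminus\{x\}$ contains $\gamma k/2$ of them. Cut it into $t$ disjoint paths, each containing $\Omega(k)$ of these neighbors, and then expose the edges at $x$. A.a.s.\ $x$ is joined to every path. A set of fewer than $t$ vertices misses one of the paths, so $x$ is $t$-tied by Lemma \ref{lem:seed}(i).

A vertex with $t$ neighbors that are $t$-tied is itself $t$-tied. Split the round into $d+1$ rounds and use induction on the depth, which is bounded by Claim \ref{cl:depth}. An added vertex has $\gamma k/2$ parents of smaller depth. A.a.s.\ most of them are already tied, and the next round joins it to $t$ of these.
\end{proof}

Call several seeds \emph{$t$-equivalent} if, after deleting any set of fewer than $t$ vertices, one component contains more than half of each.

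\begin{claim}\label{cl:many}
If $M$ of the seeds $Z_i$ are $t_0$-equivalent in the graph exposed so far, then one more round a.a.s.\ gives a cycle of length at least $3k$.
\end{claim}
\begin{proof}
By \eqref{eq:overlap}, each of these seeds has at most $\rho^2k/100$ vertices in the others. Lemma \ref{lem:seed}(ii) gives disjoint cycles of length at least $\sigma k/2$, one in each seed. By Claim \ref{cl:tied}, a.a.s.\ all but $o(k)$ vertices of each seed are $t_0$-tied to it. By equivalence, all these tied vertices form one $t_0$-inseparable set. Apply Lemma \ref{lem:merge}.
\end{proof}

\noindent\textbf{Step 2: Groups of clusters.}

A \emph{link} with label $\{i,j\}$ is a path with at most two edges from $U_i$ to $U_j$, possibly a single vertex. We build a family of disjoint links in one round. Let $X$ be the set of vertices on the current links. The \emph{groups} are the components of the graph on the clusters whose edges are the labels used $t_0$ times. We add links only between different groups, so no label is used more than $t_0$ times. We \emph{abort} as soon as a group has at least $M$ clusters or there are $Kr$ links. Let $W$ be the set of vertices in no cluster. The process has three stages.
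\begin{enumerate}
\item For each vertex in turn, if it is outside $X$ and lies in clusters of two different groups, add it as a link. After this stage, every vertex outside $X\cup W$ belongs to exactly one group.
\item For each edge of $G$ in turn, if its ends are outside $X\cup W$ and in different groups, query it. Add it if it is present.
\item For each $v\in W$ in turn, if $v$ has at least $k/8$ neighbors outside $X\cup W$, query the edges to them. If possible, add a cherry centered at $v$ between different groups. A group contains at most $M\gamma k\le k/100$ neighbors of $v$, so this succeeds with probability at least $1/2$.
\end{enumerate}

Suppose that the process aborts, and expose a new round. Call a link \emph{sound} if its ends are $t_0$-tied to the two seeds of its label. By Claim \ref{cl:tied}, each link is sound with probability $1-o(1)$.

If some group has at least $M$ clusters, choose a tree on $M$ of them. A.a.s.\ all its $(M-1)t_0$ links are sound, and then its $M$ seeds are $t_0$-equivalent. If there are $Kr$ links, choose $8t_0r$ with distinct labels. A.a.s.\ half of these are sound. By Mader's theorem, their labels contain a $t_0$-connected graph. Deleting fewer than $t_0$ vertices of $G$ destroys fewer than $t_0$ links, and so leaves this graph connected. Its seeds, of which there are at least $M$, are therefore $t_0$-equivalent.

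In both cases Claim \ref{cl:many} applies. So by \eqref{eq:star}, with probability $\Omega(1)$ the process does not abort. There are at most $Kr$ successes. Hence the expected number of edges queried in stage 2 is $O(r/p)$, and the expected number of vertices tried in stage 3 is $O(r)$. By Markov's inequality we can fix an outcome that does not abort and satisfies both bounds.

Every untried vertex of $W$ has at least $7k/8$ neighbors in $X\cup W$, and all its edges lie in $G^-$. Hence $\frac78(|W|-O(r))\le\frac1{10}(|X|+|W|)$. Since $|X|\le3Kr$, we get $|W|=O(r)$. Add $W$ to $X$. Now $|X|=O(r)$, and every vertex outside $X$ belongs to exactly one group. Only $O(r/p)$ edges of $G-X$ join different groups, because all such edges were queried.

\medskip\noindent\textbf{Step 3: Edges to $X$.}

We run a second, independent process, which builds a bipartite graph $\Lambda$ between $X$ and the clusters. At first, join $x$ to $U_i$ whenever $x\in U_i$. Assign to each $v\notin X$ a cluster $U(v)$ containing it. Consider in turn the edges $xv$ of $G$ with $x\in X$ and $v\notin X$. Query $xv$ if $xU(v)\notin\Lambda$ and $v$ is not yet a \emph{port}. If it is present, add $xU(v)$ to $\Lambda$ and declare $v$ a port. Abort if $\Lambda$ has at least $K(r+|X|)$ edges.

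Suppose that this process aborts, and expose a new round. For each edge of $\Lambda$, the corresponding vertex of the cluster ($x$ itself or the port) is $t_0$-tied to its seed with probability $1-o(1)$. So a.a.s.\ the edges with this property contain a $t_0$-connected subgraph, and it has at least $t_0\ge M$ clusters. Deleting a vertex of $G$ destroys at most one vertex of $X$ or one edge in this subgraph. Its seeds are thus $t_0$-equivalent, and Claim \ref{cl:many} applies. As before, we can fix an outcome that does not abort and makes $O(r/p)$ queries.

For a group with vertex set $U$, let $Y$ consist of the $\Lambda$-neighbors of its clusters and the ports in $U$. Add all ports to $X$. Then $U\cap X\subseteq Y$, and the sizes of the sets $Y$ sum to $O(r)$. Call an edge from $U\setminus X$ to a vertex outside $U\cup Y$ \emph{stray}. Every stray edge was queried in Step 2 or Step 3. So the groups have $O(r/p)$ stray edges in total.

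\medskip\noindent\textbf{Step 4: The pieces.}

A group need not be linked, so we split it further. For two clusters in the same group, let $E_{ij}$ be the set of edges between $U_i\setminus U_j$ and $U_j\setminus U_i$, and put $\tau_{ij}=|U_i\cap U_j|+\capa(E_{ij})$. There are at most $Mr$ such pairs. Pass to a subsequence on which $|\{ij:\tau_{ij}\le t\}|/r$ has a limit $\phi(t)$ for every integer $t$. The function $\phi$ is nondecreasing and bounded. Choose $\tau=\tau(k)\to\infty$ so slowly that $|\{ij:\tau_{ij}\le\tau\}|/r\to\sup\phi$.

For a constant $t_1$, call a group \emph{good} if $|Y|\le t_1$, it has at most $t_1/p$ stray edges, and none of its pairs has $t_1<\tau_{ij}\le\tau$. If $t_1$ is large enough, at most $r/(200M)$ clusters lie in groups that are not good. These clusters are the sets in (c).

Split each good group into \emph{families}, the components of the graph of pairs with $\tau_{ij}>\tau$. Each family induces a linked graph. Indeed, fix $t$. For each pair with $\tau_{ij}>\tau$, one round a.a.s.\ gives $t$ disjoint links that are common vertices or edges of $E_{ij}$. In another round their ends are a.a.s.\ $t$-tied to the respective seeds. The seeds of the family are then $t$-equivalent, and the vertices $t$-tied to them form a core by Claim \ref{cl:tied}.

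Two clusters in different families of a good group have $\tau_{ij}\le t_1$. For each such pair, add $U_i\cap U_j$ to $X$ and to $Y$. Also add at most $2t_1$ vertices that cover all but $t_1/p$ edges of $E_{ij}$. The pieces are the vertex sets of the families of good groups, with $X$ removed. They are disjoint. Each has lost $O(1)$ vertices, so it is nonempty and linked. With $Y_i$ the set $Y$ of its group, a piece satisfies (b) for a suitable constant $t$. Finally, there are $g\ge r/(2M)$ pieces. This gives (c) and $|X|=O(g)$. \qed

\section{Concluding remarks}

Theorem \ref{thm:main} also covers the critical window. Let $G$ be triangle-free with minimum degree at least $k$, and let $pk=\log k+\log\log k+x$ with $x$ fixed. Then $G_p$ has a cycle of length at least $2k$ with probability at least $\exp(-2e^{-x})-o(1)$. By \cite{FriezeBip}, this is the limiting probability for $K_{k,k}$. So $K_{k,k}$ is asymptotically the worst triangle-free host.

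Our proof needs $pk\to\infty$, since a given vertex must be tied to its seed with probability $1-o(1)$. We leave open the case $p=c/k$ with fixed $c>1$. Does $K_{k,k}$ still asymptotically minimize the circumference of $G_p$ among triangle-free graphs of minimum degree $k$?

\end{document}
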